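\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}

\begin{document}
\title{Profile-independent bounds on the brane width from PeV photons,\\ cosmic rays and Coulomb's law: When is the Planck size required?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on the brane width are derived from the higher-dimensional Maxwell equations, without postulating a length uncertainty or choosing a localization profile. If the speed of light varies appreciably across the brane, PeV photons and cosmic rays force the width down to about the Planck length. If it is constant, propagation gives no limit. The width then obeys an optimal inequality in terms of the running of the electric charge, valid for any geometry and any number of extra dimensions.
\end{abstract}

\maketitle

If the photon is spread over extra dimensions, some measurement made on the brane ought to reveal how far it extends. Maziashvili \cite{Maz} postulated that a width $\epsilon$ makes each wavelength $\lambda$ uncertain by $\epsilon$, and that these errors add coherently over the distance $l$ to the source, as in \cite{LH}. The resulting phase uncertainty,
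\begin{equation}\label{post}
\delta\varphi=8\pi l\epsilon/\lambda^2~,
\end{equation}
gave $\epsilon\lesssim1.7\times10^{-36}$\,cm. The accumulation law has been disputed \cite{NCD,Cou}. The test has also been extended to gamma rays \cite{Per}, where the same postulate would give far smaller numbers. All such limits concern the postulated noise.

Limits derived from field equations have been obtained for particular backgrounds: the flat orbifold \cite{BPRS,MPR}, a given domain wall or anti-de Sitter bulk \cite{wall}, and given asymmetrically warped metrics \cite{FMP}. The formulas known for general backgrounds \cite{DF,FMP} are integrals or mode sums that must be evaluated model by model.

Here we derive inequalities for the width that hold for every profile. Eqs.~(\ref{nec}) and (\ref{disp}) give Planck-size limits when the speed of light varies across the brane. The main result, Eq.~(\ref{main}), covers Lorentz invariant branes and is optimal. To our knowledge these inequalities are new.

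We set $\hbar=1$ and consider the static metric
\[
ds^2=-N^2dt^2+a^2d\mathbf{x}^2+q_{mn}dy^mdy^n~.
\]
Here $N$, $a$ and $q$ are arbitrary functions on a connected internal space of any dimension. The photon Lagrangian is $-\frac14Z(y)F_{MN}F^{MN}$, with an arbitrary localizing function $Z>0$ and Neumann conditions at any boundary. We treat it at tree level.

For a wave $\mathbf{A}=\mathbf{e}f(y)e^{i\mathbf{p}\cdot\mathbf{x}-i\omega t}$ with $\mathbf{e}\cdot\mathbf{p}=0$, the action shows that $\omega^2$ is a stationary value of
\begin{equation}\label{ray}
\omega^2=\frac{\int(|\nabla f|^2+p^2c^2f^2)\,dw}{\int f^2\,dw}~,
\end{equation}
where $dw=ZaN^{-1}\sqrt q\,d^ny$ and $c(y)=N/a$ is the local speed of light along the brane. Gradients and distances refer to the optical metric $q_{mn}/N^2$, so lengths are light travel times.

Charged matter occupies a set $S$, the sheet, on which $N=a=1$. Let $d(y)$ be the distance from $S$, so that $|\nabla d|\le1$. The profile of a localized field $f$ is the probability distribution $f^2dw/\int f^2dw$, and $\langle\cdot\rangle$ denotes an average over it. We shall twice use the identity
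\begin{equation}\label{id}
|\nabla(f_0h)|^2=f_0^2|\nabla h|^2+\nabla f_0\cdot\nabla(f_0h^2)~.
\end{equation}

Let us begin with interferometry. If $c=1$ and $\int dw<\infty$, then $f=\mathrm{const}$ is a mode with $\omega=p$ exactly. It obeys the four-dimensional Maxwell equations and does not mix with the other modes. A photon confined to a flat slab of thickness $10^{-18}$\,cm therefore arrives with no phase error. For the same slab and the galaxy used in \cite{Maz} ($l=1.216$\,Gpc, $\lambda=1.6\,\mu$m), Eq.~(\ref{post}) predicts $\delta\varphi\approx4\times10^{18}$. Thus Eq.~(\ref{post}) does not follow from a finite width. This agrees with the known role of Lorentz invariance in protecting coherence \cite{DHS}.

Propagation does probe the width when $c$ is not constant \cite{CEG}. A photon with $\omega^2-p^2>4m_e^2$ decays promptly into an electron-positron pair \cite{CG}. LHAASO excludes such a cutoff in the spectrum of Cygnus X-3 below $3.05$\,PeV, at 95\% confidence and with a 10\% systematic error \cite{LHAASO}. At $p_0=3$\,PeV we thus have
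\begin{equation}\label{stab}
\frac{\omega_0^2}{p_0^2}\le1+\eta_0~,\qquad \eta_0=\frac{4m_e^2}{p_0^2}=1.16\times10^{-19}~.
\end{equation}

Consider first a five-dimensional brane, symmetric under reflection in the sheet, with $a\le1$ and with sources obeying the null energy condition. Let $y$ be proper distance and $M_5$ the reduced five-dimensional Planck mass. The difference of two Einstein equations reads (compare \cite{Gub})
\[
(a^4c')'=a^4c\,(T^x_{\ x}-T^t_{\ t})/M_5^3\ge0~.
\]
Hence $a^4c'\ge g$ for $y>0$, where $g=c'(0^+)\ge0$ is fixed by the energy density plus pressure of the sheet. An element of optical distance is $dy/(ac)$, so $\ln c$ grows with $d$ at the rate $ac'\ge g/a^3\ge g$. It follows that $c^2\ge e^{2gd}\ge1+2gd$.

For every localized mode, Eq.~(\ref{ray}) now gives $\omega^2/p^2\ge\langle c^2\rangle\ge1+2g\langle d\rangle$. The PeV photon therefore obeys
\begin{equation}\label{nec}
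g\langle d\rangle\le2m_e^2/p_0^2~,
\end{equation}
whatever the function $Z$. For $g>0$ this means
\[
\langle d\rangle\lesssim1.2\times10^{-36}\,\mbox{cm}\times(\mbox{TeV}/g)~.
\]

In a more general geometry $c$ may lie above unity in some places and below it in others, and its average can be tuned to satisfy Eq.~(\ref{stab}). Such tuning does not remove the dispersion. Let $f_0$ be the lowest mode at momentum $p_0$, and use its profile for averages. Let $y$ now be any transverse coordinate with $|\nabla y|\le1$ and $\langle y\rangle=0$, for example $d-\langle d\rangle$. Define
\begin{align*}
\sigma^2&=\langle y^2\rangle~,& u&=\langle c^2\rangle~,\\
\kappa&=\langle c^2y\rangle/\sigma~,&\gamma&=\langle c^2y^2\rangle/\sigma^2-u~,
\end{align*}
all assumed finite. Thus $\sigma$ is the rms width, and $\kappa$ is the change of $c^2$ over one width in a linear least-squares fit.

Let $\omega$ be the lowest frequency at a momentum $p>p_0$, and put
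\[
\Delta=p^2-p_0^2~,\qquad D=u-(\omega^2-\omega_0^2)/\Delta~.
\]
Insert $f=f_0h$ in Eq.~(\ref{ray}). By Eq.~(\ref{id}) and the mode equation for $f_0$,
\[
(\omega^2-\omega_0^2)\langle h^2\rangle\le\langle|\nabla h|^2+\Delta\, c^2h^2\rangle~.
\]
With $h=1+ty/\sigma$ this implies, for all real $t$,
\[
D+2\kappa t+\left(D+\gamma+\frac1{\Delta\sigma^2}\right)t^2\ge0~.
\]
Therefore $D\ge0$ and
\begin{equation}\label{disp}
\kappa^2\le D(D+\gamma)+\frac{D}{\Delta\sigma^2}~.
\end{equation}

The trial function is the one used in Kirkwood's bound on atomic polarizabilities \cite{Kir}. The subluminal sign of the dispersion was found perturbatively in \cite{FMP}. Eq.~(\ref{disp}) bounds its size by the width, with no expansion in $p$ or in the variation of $c$.

The coefficient of the last term cannot be reduced. For $dw=e^{-y^2/2\sigma^2}dy$ and $c^2=1+\kappa y/\sigma$, the lowest mode is $f=e^{-p^2\kappa\sigma y}$, with $\omega^2=p^2-p^4\kappa^2\sigma^2$. Then $\gamma=0$ and $D=\Delta\kappa^2\sigma^2$, so Eq.~(\ref{disp}) is saturated as $D/\kappa\to0$. For small $\kappa$ the region $c^2<0$ lies far in the Gaussian tail and can be cut away.

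Cosmic rays limit $D$ from above \cite{CG,GM}. A proton of mass $M$ and energy $E\gg M$ can emit a photon with $p=xE$ if
\[
\omega<p-\frac{M^2x}{2E(1-x)}~.
\]
Taking $x=2/3$, the absence of this Cherenkov radiation requires $\omega^2\ge(1-\eta)p^2$, where $\eta=3M^2/E^2$. This step assumes that the lowest mode still couples to the sheet when it first reaches the threshold. In the Gaussian example its profile has by then moved by only $2D\sigma/|\kappa|$.

Eqs.~(\ref{ray}) and (\ref{stab}) give $u\le\omega_0^2/p_0^2\le1+\eta_0$, and hence
\[
D\le D_*=(\eta+\eta_0)\,p^2/\Delta~.
\]
The Telescope Array recorded an event of $244\pm29\,^{+51}_{-76}$\,EeV \cite{TA}. Lowering this energy by both errors and sharing it among 56 quasi-free nucleons leaves $E=2.5\times10^9$\,GeV, so that $D_*=5.4\times10^{-19}$.

If $\kappa^2\ge10D_*(D_*+|\gamma|)$, Eq.~(\ref{disp}) gives $0.9\,\kappa^2\sigma^2\le D_*/\Delta$, that is,
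\[
|\kappa|\,\sigma\lesssim10^{-32}\,\mbox{cm}~.
\]
The condition is met for $|\kappa|\ge3\times10^{-9}$ if $|\gamma|\le1$, and for $|\kappa|\ge10^{-17}$ if $|\gamma|\le|\kappa|$. A variation of order unity thus requires a width of at most about six Planck lengths.

There remains the most important case, $c=1$. Here the information on the width is carried by virtual photons. Let $\mu$ be the unit charge distribution of a matter particle on $S$. With several extra dimensions, $S$ may need a thickness to make the field energy finite, and this does not affect the argument. The Coulomb interaction $G(Q)$ at spacelike momentum $Q$ is given by the Dirichlet principle,
\begin{equation}\label{dir}
\frac1{G(Q)}=\min_{\int f\,d\mu=1}\int(|\nabla f|^2+Q^2f^2)\,dw~.
\end{equation}
The coupling $\alpha(Q)\propto Q^2G(Q)$ is therefore nondecreasing, while $G$ is decreasing. This running is additional to the ordinary vacuum polarization.

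An experiment compares two momenta $Q>Q_0$ and measures $\rho=\alpha(Q)/\alpha(Q_0)$. Put
\begin{equation}\label{del}
k^2=Q^2-Q_0^2~,\qquad\delta=\frac{Q^2(\rho-1)}{Q^2-\rho\, Q_0^2}\ge0~.
\end{equation}
Let $f_0$ now be the minimizer in Eq.~(\ref{dir}) at $Q_0$, and let $P(r)$ be the probability that $d\ge r$ in its profile. If there is a normalizable zero mode, one may let $Q_0\to0$. Then $\delta=\rho-1$, and the profile is that of the real photon. Keeping $Q_0>0$ also covers quasilocalized photons. We shall show that
\begin{equation}\label{main}
P(r)\le\frac{\delta}{\delta+\sin^2kr}~,\qquad0<kr\le\frac\pi2~.
\end{equation}
Nothing is assumed about the profile, the curvature, or the existence of a mass gap.

The minimizer satisfies, for every test function $\psi$,
\[
\int(\nabla f_0\cdot\nabla\psi+Q_0^2f_0\psi)\,dw=\frac{\int\psi\,d\mu}{G(Q_0)}~.
\]
Take a bounded Lipschitz function $h$ equal to 1 on $S$, and use $f=f_0h$ in Eq.~(\ref{dir}). Eq.~(\ref{id}) and the choice $\psi=f_0h^2$ give
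\[
\frac1{G(Q)}\le\frac1{G(Q_0)}+\int(|\nabla h|^2+k^2h^2)f_0^2\,dw~.
\]
Multiply by $Q_0^2G(Q_0)$. Since $Q_0^2G(Q_0)\int f_0^2\,dw\le1$ by Eq.~(\ref{dir}), we find
\begin{equation}\label{var}
\frac{k^2}{1+\delta}=\frac{Q^2}{\rho}-Q_0^2\le\langle|\nabla h|^2+k^2h^2\rangle~.
\end{equation}

We choose $h$ so that the unknown distribution inside $d<r$ drops out:
\[
h=\cos kz-t\sin kz~,\qquad z=\min(d,r)~.
\]
For $d<r$ the averaged quantity is at most $k^2(1+t^2)$. For $d\ge r$ it equals $k^2[1+t^2-(\sin kr+t\cos kr)^2]$. Hence
\[
\frac1{1+\delta}\le1+t^2-P\,(\sin kr+t\cos kr)^2~.
\]
The right side is smallest at
\begin{equation}\label{t}
t=\frac{P\sin kr\cos kr}{1-P\cos^2kr}~,
\end{equation}
where it equals $(1-P)/(1-P\cos^2kr)$. Rearranging gives $P\sin^2kr\le\delta(1-P)$, which proves Eq.~(\ref{main}).

Define the width $\epsilon$ as the median distance, the largest $r$ with $P(r)\ge1/2$. For $\delta<1$, Eq.~(\ref{main}) implies
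\begin{equation}\label{width}
\epsilon\le\frac{\arcsin\sqrt\delta}{k}~.
\end{equation}

For the real photon ($Q_0=0$, $k=Q$), neither inequality can be improved. Given $0<P<1$ and $0<Qr<\pi/2$, take $t$ from Eq.~(\ref{t}), and put $\beta=\arctan t$ and $\theta=Qr+\beta<\pi/2$. On the flat interval $0\le y\le r$, with the sheet at $y=0$, let
\[
\frac{dw}{dy}=Z(y)+P\,\delta_{\rm Dirac}(y-r)~,\quad Z=\frac{QP\sin\theta\cos\theta}{\sin^2(Qy+\beta)}~.
\]
The second term is a localized kinetic term, the limit of a thin layer just beyond $r$. The smooth part has weight
\[
P\sin\theta\cos\theta\,(\cot\beta-\cot\theta)=1-P~,
\]
so $w$ is normalized and $P(r)=P$.

The trial function is now $h=\cos(Qy+\beta)/\cos\beta$. Direct substitution shows that it solves $(Zh')'=Q^2Zh$, together with the boundary condition $-Zh'=Q^2Ph$ at $y=r$. It is therefore the minimizer in Eq.~(\ref{dir}), and every step leading to Eq.~(\ref{main}) is an equality. The choice $P=1/2$ saturates Eq.~(\ref{width}).

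Let us apply this to Bhabha scattering. For scattering angles $0.81<|\cos\vartheta|<0.90$, where $Q\ge42$\,GeV, L3 measured a differential cross section of $666.9\pm4.1\pm4.9$\,pb against a prediction of $671.1$\,pb \cite{L3}. The normalization comes from small-angle scattering at $Q_0\approx4$\,GeV. Spacelike exchange dominates both samples, so we scale the cross section by $\rho^2$. We adopt $\rho\le1.02$ at $Q=42$\,GeV, which allows a 4\% excess. Then
\[
\epsilon\lesssim7\times10^{-17}\,\mbox{cm}
\]
for the profile at $Q_0$, even if the Kaluza-Klein spectrum is a continuum with no resonance to be found.

A stronger number follows if all massive modes lie above the energies probed. With $\int dw=1$, their effect is a contact term, $G=Q^{-2}+K+\dots$, so that $\delta=KQ^2+\dots$ for $Q_0=0$. Eq.~(\ref{width}) gives $\epsilon\le\sqrt K$. Moreover, inserting $h=1-Q^2tz$ in Eq.~(\ref{var}) and letting $Q\to0$ gives $K\ge2t\langle z\rangle-t^2$. Taking $t=\langle z\rangle$ and $r\to\infty$, we obtain
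\begin{equation}\label{mean}
\langle d\rangle\le\sqrt K~.
\end{equation}
Equality holds for $dw=e^{-y/b}dy/b$ on $y>0$. There the minimizer is $e^{-\nu y}$ with $\nu^2+\nu/b=Q^2$, and $1/G=\nu/b$ gives $K=b^2$. Mathematically, this contact limit belongs to the known comparisons between transport distances and negative Sobolev norms \cite{Pey}.

If the electroweak gauge fields share one profile, $K=W/m_W^2$, where $W$ is the oblique parameter of \cite{BPRS}. CMS finds $W=-1.2^{+0.5}_{-0.6}\times10^{-4}$ \cite{CMS}. Adopting $W<10^{-4}$, we get
\[
\epsilon,\ \langle d\rangle\lesssim2.5\times10^{-18}\,\mbox{cm}~.
\]
For comparison, the limit $1/R>6.9$\,TeV on a flat orbifold of radius $R$ \cite{MPR} corresponds to $\epsilon=\pi R/2<4.5\times10^{-18}$\,cm for that one geometry. The numerical gain is due to newer data. The extension to all geometries costs only 15\%, because the orbifold has $K=\pi^2R^2/3$ and $\epsilon=(\sqrt3/2)\sqrt K$.

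One might object that a light clock of transverse size $\epsilon$ cannot resolve times shorter than $\epsilon$ \cite{Maz}. That argument pictures rays bouncing across the brane, and such rays are superpositions of massive modes. The zero mode has no transverse motion. A pulse $\mathbf A=\mathbf e\,F(t-x)$, independent of $y$, solves the field equations for $c=1$ however short it is. What the width does imply is that a charge on the sheet must also excite massive modes, and Eq.~(\ref{main}) gives the least amount by which it does so.

Finally, matter may itself have tails outside $S$. Let $\sigma_e=\int d(y)\,d\mu$ be its mean distance from $S$, and take $Q_0=0$. With $z=\min(d,\epsilon)$, define
\[
X=\int z\,d\mu-\langle z\rangle~,\quad Y=\langle z^2\rangle-\langle z\rangle^2+\frac{\langle|\nabla z|^2\rangle}{Q^2}~.
\]
Using a multiple of $1+t(z-\langle z\rangle)$ in Eq.~(\ref{dir}) gives $(1+tX)^2\le(1+\delta)(1+t^2Y)$. At $t=X/Y$ this becomes $X^2\le\delta Y$. By the definition of the median, $-X\ge\epsilon/2-\sigma_e$ and $Y\le\epsilon^2/4+1/(2Q^2)$. For $\delta<1$ it follows that
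\[
\epsilon\le\frac{2\sigma_e+\sqrt{2\delta}/Q}{1-\sqrt\delta}~.
\]
We do not claim that these constants are optimal. They show that the photon can extend only slightly beyond twice the spread of the matter it couples to.

The numerical limits above are rounded readings of published measurements, not new fits. For Lorentz invariant branes they are much weaker than the figure claimed in \cite{Maz}. The slab example shows that this is unavoidable, and such branes face no new hierarchy problem. The problem does return if the speed of light varies appreciably across the brane. A gradient at the TeV scale in Eq.~(\ref{nec}), or a contrast of order unity in Eq.~(\ref{disp}), requires a width near or below the Planck length, far beyond the range of validity of a theory whose fundamental scale is a TeV.

\end{document}
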